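\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EkA}{\ensuremath{\exists^k\forall^*}}
\newcommand{\EAk}{\ensuremath{\exists^*\forall^k}}
\newcommand{\EkAW}[1]{\ensuremath{\exists^k\forall^*\text{\normalfont-W[#1]}}}
\newcommand{\EAkWP}{\ensuremath{\exists^*\forall^k\text{\normalfont-W[P]}}}
\newcommand{\kstar}{\ensuremath{k\text{-}{*}}}
\newcommand{\stark}{\ensuremath{{*}\text{-}k}}
\newcommand{\WSat}{\textnormal{\textsc{WSat}}}
\newcommand{\MC}{\EkA\textnormal{-MC}}
\newcommand{\Halt}[1]{\EkA\textnormal{-\textsc{TM-halt}}\ensuremath{^{#1}}}
\newcommand{\ASP}[1]{\textnormal{\textsc{ASP-consistency}(#1)}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\naf}{\mathit{not}\,}
\newcommand{\code}[1]{\langle #1\rangle}
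\newcommand{\probdef}[4]{\begin{center}\fbox{\parbox{0.9\textwidth}{#1\\
\emph{Instance:} #2\\ \emph{Parameter:} #3\\ \emph{Question:} #4}}\end{center}}

\title{Short Proofs of the Completeness Theorems for\\
Parameterized Reasoning Problems Beyond NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Haan and Szeider introduced the \kstar{} and \stark{} hierarchies to give
evidence that a parameterized problem has no fpt-reduction to SAT. They showed
that the \kstar{} hierarchy is a single class, characterized this class by
first-order model checking and by alternating Turing machines, and classified
parameterizations of disjunctive answer set programming. We give shorter
proofs of these theorems at full strength. Each upper bound is a short
description of a verifier. Each lower bound starts from one circuit, obtained
by writing the verifier's short witness in unary. A single clause-by-clause
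translation from CNF formulas to logic programs supplies all lower bounds for
answer set programming.
\end{abstract}

\section{Introduction}

SAT solvers are a practical tool for any problem that has a small
propositional encoding. Problems that are hard for the second level of the
Polynomial Hierarchy have no polynomial-time encoding unless the hierarchy
collapses. Some of them can still be encoded in fixed-parameter tractable
(fpt) time. An example is the consistency problem of disjunctive answer set
programming (ASP), parameterized by the size of a backdoor to
normality~\cite{FS13}.

De Haan and Szeider~\cite{HS13} developed a theory of when such encodings are
unlikely to exist. Its classes are defined by $\exists\forall$-satisfiability
with the weight of one quantifier block as the parameter. We collect its
central results in one statement; the definitions are given below.

\begin{maintheorem}[de Haan and Szeider~\cite{HS13}]\leavevmode
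\begin{enumerate}
\item $\EkAW{1}=\EkAW{2}=\dots=\EkAW{SAT}=\EkAW{P}$. This class is called \EkA.
\item \MC{} is \EkA-complete.
\item \Halt{*} is \EkA-complete, and so is \Halt{d} for every $d\ge1$.
\item A problem is in \EkA{} if and only if an \EkA-machine decides it.
\item \ASP{\#cont.rules} is \EkA-complete.
\item \ASP{\#disj.rules} and \ASP{\#non-dual-normal.rules} are
\EAkWP-complete.
\end{enumerate}
\end{maintheorem}

The theory is developed further in~\cite{HS15,Haan16,HS17}. We know of no
essentially different proofs of these statements, and we use~\cite{HS13} for
comparison. There, parts 3 and 4 rest on a chain of constructions: a
first-order sentence that tracks tape contents and head positions, a
four-stage machine that compresses nondeterministic steps, a seven-stage
machine for weighted satisfiability, a padding lemma, a reduction in the
number of tapes, and reductions between exact and bounded weight. Parts 5
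and~6 use three separate programs and a monotone normal form for circuits.
One of their membership proofs is omitted.

\paragraph{New Contributions}
We prove the Main Theorem without these intermediate results. Every problem in
it asks about a short tuple of numbers and a long bit string, quantified in
opposite ways, followed by a deterministic test. We turn such a test into a
circuit once (Lemma~\ref{lem:circuit}). After that, no machine has to be
described in logic and no answer set condition has to be written as a
quantified formula.

For ASP, the lower bounds become instances of one lemma
(Lemma~\ref{lem:sat}). It turns Horn clauses into normal rules and dual-Horn
clauses into dual-normal rules, so the two lower bounds in part~6 differ by a
change of signs. The two upper bounds in part~6 also share one proof. Part~1
was already short, and its key step remains Tseitin's transformation.

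\paragraph{Related Work}
The ingredients are known; our contribution is the shorter route through them.
Lemma~\ref{lem:circuit} combines the tableau of Cook~\cite{Cook71}, in circuit
form~\cite{Ladner75}, with the exchange of $k\log n$ bits for an assignment of
weight~$k$~\cite{ADF95}. This is how the machine characterization of W[P] is
proved~\cite{CCDF95,CFG05,FG06}, and we carry that method over to two
quantifier blocks. Lemma~\ref{lem:sat} is a clausal form of the saturation
technique of Eiter and Gottlob~\cite{EG95}, which also underlies the programs
in~\cite{HS13}. Placing the outer variables under default negation, exchanging
heads with bodies, and testing minimality by dual-Horn satisfiability appear
in the work of Fichte, Truszczy\'nski and Woltran~\cite{FTW15}. The use of two
variables per gate is the double-rail technique of Goldschlager~\cite{Gold77}.
The ideas of guessing symbols from a large alphabet and of choosing one atom
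per exceptional rule are taken from~\cite{HS13}. We use no result
of~\cite{HS13}.

\paragraph{Structure of the Paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ver} introduces
verifiers. Section~\ref{sec:eka} proves parts 1--4, and Section~\ref{sec:asp}
proves parts 5 and~6. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parameterized Complexity Theory}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base~2. Instances of a
parameterized problem are pairs $(I,k)$, where we assume $|I|\ge2$.
\emph{Fpt-time} means time $f(k)|I|^{O(1)}$ for a computable~$f$, which we may
take to be nondecreasing. An \emph{fpt-reduction} is a many-one reduction that
runs in fpt-time and whose new parameter is bounded by a computable function
of the old one.

We identify a truth assignment with the set of variables that it makes true.
Its \emph{weight} is the size of this set. If $A$ assigns some variables of a
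CNF formula~$\varphi$, then $\varphi[A]$ is obtained by deleting the satisfied
clauses and the falsified literals. A clause is \emph{Horn} if it has at most
one positive literal, and \emph{dual-Horn} if it has at most one negative
literal. We use two textbook facts. Deterministic algorithms can be run on one
tape with polynomial overhead. Satisfiability of Horn formulas, and hence of
dual-Horn formulas, is decidable in polynomial time~\cite{DG84}.

Let $\Gamma$ be the class of Boolean circuits and $\Phi$ the class of
formulas. Let $\Gamma_{t,u}$ consist of the circuits of depth at most~$u$ in
which each path meets at most $t$ gates of fan-in greater than two.

\probdef{\EkA-\WSat$(\mathcal C)$}
{A circuit $C\in\mathcal C$ whose inputs are divided into existential and
universal variables, and an integer~$k$.}{$k$.}
{Can the existential variables be given an assignment of weight~$k$ such that
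every assignment to the universal variables makes $C$ true?}

In \EAk-\WSat$(\mathcal C)$ the existential assignment is arbitrary, and only
universal assignments of weight~$k$ are considered. The classes \EkAW{$t$},
\EkAW{SAT} and \EkAW{P} of the \kstar{} hierarchy consist of the problems that
fpt-reduce to \EkA-\WSat$(\mathcal C)$, where $\mathcal C$ is some
$\Gamma_{t,u}$, $\Phi$ and $\Gamma$, respectively. The top class \EAkWP{} of
the \stark{} hierarchy consists of the problems that fpt-reduce to
\EAk-\WSat$(\Gamma)$.

\subsection{Answer Set Programming}

A \emph{program} is a finite set of rules
\[
p_1\vee\dots\vee p_r\leftarrow q_1,\dots,q_s,\naf u_1,\dots,\naf u_t
\]
over propositional atoms. The $p_i$ form the \emph{head}. The rule is
\emph{disjunctive} if $r\ge2$, a \emph{constraint} if $r=0$, and
\emph{dual-normal} if $r=0$ or $s\le1$. For a set $M$ of atoms, the
\emph{reduct} $P^M$ keeps the rules of $P$ with no $u_i$ in $M$ and reads each
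of them as the clause $p_1\vee\dots\vee p_r\vee\neg q_1\vee\dots\vee\neg q_s$.
The set $M$ is an \emph{answer set} of $P$ if it is an inclusion-minimal model
of~$P^M$.

Let $\Comp(P)$ be the least set that contains $w$ for every rule
$w\leftarrow\naf w$ of $P$ and is closed under the rules of $P$ of the form
$p\leftarrow q_1,\dots,q_s$. The other atoms are \emph{contingent}, and so is
every rule with such an atom in its head. If $M$ is a model of $P^M$, then $M$
has both defining properties. Hence every answer set contains $\Comp(P)$.

\textsc{ASP-consistency} asks whether a given program has an answer set. We
add the parameter in parentheses: the number of contingent rules, of
disjunctive rules, or of rules that are not dual-normal.

\section{Verifiers for the Hierarchies \kstar{} and \stark{}}\label{sec:ver}

A \emph{verifier} is a deterministic algorithm $V$ of the following kind. From
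$(I,k)$ it computes integers $\ell\ge1$, $n\ge2$ and $m\ge0$. Given also
$a\in[n]^\ell$ and $b\in\{0,1\}^m$, it outputs a bit $V(I,k,a,b)$. For some
computable $f$ and constant $c$, we require that $\ell\le f(k)$ and that $n$,
$m$ and the running time are at most $f(k)|I|^c$. We call $V$
\begin{align*}
&\text{a \emph{\kstar{} verifier for $Q$} if}&
(I,k)\in Q&\iff\exists a\,\forall b\ \ V(I,k,a,b)=1,\\
&\text{a \emph{\stark{} verifier for $Q$} if}&
(I,k)\in Q&\iff\exists b\,\forall a\ \ V(I,k,a,b)=1.
\end{align*}
If $Q$ fpt-reduces to a problem with a verifier, then $Q$ has a verifier of
the same type: run the reduction first.

Two conventions spare us malformed guesses. A number $j$ \emph{selects} item
$\min(j,d)$ from a list of $d\ge1$ items. A tuple $a$ \emph{names} the set of
items in a list whose positions occur in~$a$; if $n$ exceeds the length of the
list, every set of at most $\ell$ items has a name. We read $b$ as a sequence
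of numbers when convenient. Unless stated otherwise, $\ell=k+1$, the numbers
$n$ and $m$ are large enough, and unused entries are ignored.

Let $X=\{x_{i,j}: i\in[\ell],\,j\in[n]\}$. The \emph{code} of $a\in[n]^\ell$
is the assignment $\code a=\{x_{1,a_1},\dots,x_{\ell,a_\ell}\}$ to~$X$. Every
code has weight~$\ell$.

\begin{lemma}\label{lem:circuit}
Let $V$ be a verifier and $e\in\{0,1\}$. From $(I,k)$ one can compute in
fpt-time a circuit $C$ of binary NAND gates, with inputs $X$ and
$Y=\{y_1,\dots,y_m\}$ and an output gate~$o$, such that
\[
C(\code a,b)=V(I,k,a,b),\qquad
C(A,b)=e\quad\text{if $A\subseteq X$ is not a code.}
\]
\end{lemma}

\begin{proof}
Fix a deterministic one-tape machine that receives $I$, $k$ and truth values
for $X\cup Y$. It tests whether the values on $X$ form a code, outputs $e$ if
they do not, and otherwise runs~$V$. It leaves the result in its first cell
within a computable fpt bound $T$ on time and space.

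Record in each cell its symbol and, if the head is there, the state. The
record of a cell after a step is a fixed function of the earlier records of
that cell and its two neighbours. So $O(T^2)$ copies of a fixed circuit
compute the output. Hard-wire $I$ and $k$, and express all gates by NAND.
\end{proof}

\begin{lemma}\label{lem:cnf}
If $Q$ has a \kstar{} verifier, then from $(I,k)$ one can compute in fpt-time
a 3CNF formula $\varphi$ over $X$ and a further set $Z$ of variables such that
\begin{enumerate}
\item[(i)] $(I,k)\in Q$ if and only if $\varphi[\code a]$ is unsatisfiable for
some $a\in[n]^\ell$, and
\item[(ii)] $\varphi[A]$ is satisfiable whenever $A\subseteq X$ is not a code.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ from Lemma~\ref{lem:circuit} with $e=0$, and let $Z$ consist of $Y$
and the gates. Following Tseitin~\cite{Tseitin}, for each gate $g$ with inputs
$h,h'$ take the clauses $g\vee h$, $g\vee h'$ and
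$\neg g\vee\neg h\vee\neg h'$. They say that $g$ has its correct value. Add
the clause $\neg o$. Then $\varphi[A]$ is satisfiable if and only if
$C(A,b)=0$ for some~$b$, which gives both claims.
\end{proof}

\begin{proposition}\label{prop:stark}
A problem is in \EAkWP{} if and only if it has a \stark{} verifier.
\end{proposition}

\begin{proof}
$(\Rightarrow)$ For \EAk-\WSat$(\Gamma)$, let $b$ assign the existential
variables and let $a$ name a set $A$ of universal variables. Output 1 if and
only if $|A|\ne k$ or the circuit is true.

$(\Leftarrow)$ Take $C$ from Lemma~\ref{lem:circuit} with $e=1$. Make $Y$
existential and $X$ universal, and use the weight~$\ell$.
\end{proof}

\section{The Class \EkA{}}\label{sec:eka}

\subsection{Collapse of the \kstar{} Hierarchy}

\begin{theorem}\label{thm:collapse}
Each class of the \kstar{} hierarchy consists exactly of the problems that
have a \kstar{} verifier.
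\end{theorem}

\begin{proof}
For \EkA-\WSat$(\Gamma)$, let $a$ name a set $A$ of existential variables and
let $b$ assign the universal ones. Output 1 if and only if $|A|=k$ and the
circuit is true. So every problem in the hierarchy has a \kstar{} verifier.

Conversely, let $Q$ have a \kstar{} verifier. By Lemma~\ref{lem:cnf},
$(I,k)\in Q$ if and only if $\exists X\,\forall Z\,\neg\varphi$ has a witness
of weight~$\ell$. We can write $\neg\varphi$ in 3DNF, so it lies in both
$\Phi$ and $\Gamma_{1,4}$. Thus $Q$ belongs to every class of the hierarchy.
\end{proof}

From now on, we prove membership in \EkA{} by giving a \kstar{} verifier. We
prove hardness by expressing the condition
\begin{equation}\label{eq:star}
\varphi[\code a]\text{ is unsatisfiable for some }a\in[n]^\ell
\end{equation}
of Lemma~\ref{lem:cnf} by an instance of polynomial size with parameter at
most~$\ell$.

\subsection{First-order Model Checking}

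\probdef{\MC}
{A finite relational structure, and a sentence
$\exists u_1\dots\exists u_k\,\forall v_1\dots\forall v_r\,\psi$ with $\psi$
quantifier-free.}{$k$.}{Does the sentence hold in the structure?}

\begin{theorem}
\MC{} is \EkA-complete, even if the structure is a linear order.
\end{theorem}

\begin{proof}
For membership, let $a$ select values for the $u_i$, let $b$ select values for
the $v_j$, and evaluate~$\psi$.

For hardness, take the structure $([n],<)$ and the sentence
\[
\exists u_1\dots\exists u_\ell\ \forall c_1\dots\forall c_n\
\forall (v_z)_{z\in Z}\ \bigl(c_1<\dots<c_n\ \rightarrow\ \neg\varphi'\bigr).
\]
Here $\varphi'$ is $\varphi$ with each $x_{i,j}$ replaced by $u_i=c_j$ and
each $z\in Z$ replaced by $v_z=c_1$. The premise holds exactly when $c_j=j$
for all~$j$. In that case the atoms $u_i=c_j$ spell out the code of
$(u_1,\dots,u_\ell)$. Since $n\ge2$, the atoms $v_z=c_1$ range over all
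assignments to~$Z$. So the sentence expresses~\eqref{eq:star}.
\end{proof}

\subsection{Alternating Turing Machines}

We use the alternating machines of~\cite{FG06,HS13}, whose tapes have a left
end marker. A configuration without a successor is \emph{halting}, and it is
\emph{accepting} if its state is accepting. Any other configuration is
existential or universal according to its state. An
\emph{$\exists\forall$-machine} starts in an existential state and never moves
from a universal to an existential configuration.

Such a machine accepts with \emph{existential cost $k$} and \emph{universal
cost $t$} if at most $k$ existential steps can lead it to a non-existential
configuration from which every computation halts and accepts within $t$ steps.

\probdef{\Halt{*}}
{An $\exists\forall$-machine $\mathbb M$ with any number of tapes, and
positive integers $k$ and $t$, with $t$ in unary.\footnotemark}{$k$.}
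{Does $\mathbb M$ accept the empty input with existential cost $k$ and
universal cost~$t$?}
\footnotetext{Unary notation is implicit in~\cite{HS13}, whose reduction takes
time polynomial in~$t$. One may also read the definition there as imposing the
cost bounds on \emph{all} computations. The proof below covers this reading
too. The verifier uses further bits of $b$ to follow an arbitrary computation
for up to $k+t+1$ steps, and outputs 0 if a bound is exceeded. The machine in
the hardness proof obeys the bounds on all computations.}

\Halt{d} is the restriction to machines with $d$ tapes. An
\emph{\EkA-machine} for $Q$ is an $\exists\forall$-machine that decides $Q$ in
fpt-time and, on each computation, takes at most $f(k)\log|I|$ steps from
nondeterministic existential states, for a computable~$f$.

Both upper bounds use the same simulation. Given lists $\alpha$ and $\beta$ of
numbers, run the machine. Whenever several transitions apply, let the next
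number of $\alpha$ select one if the configuration is existential, and the
next number of $\beta$ if it is universal. Then $\alpha$ fixes the existential
part of a computation, and varying $\beta$ produces all its continuations.

\begin{theorem}
\Halt{*} and \Halt{d}, for every $d\ge1$, are \EkA-complete.
\end{theorem}

\begin{proof}
For membership, simulate $\mathbb M$ with $\alpha=a$ and with $t$ numbers
$\beta$ read from~$b$. Stop with output 0 as soon as a cost bound is exceeded.
Otherwise output 1 if and only if the halting configuration is accepting.

For hardness it suffices to use one tape, since further tapes can stay idle.
The alphabet is $X\cup Z\cup\{0,\#\}$. In its $i$-th step, for $i\in[\ell]$,
the machine existentially writes one of $x_{i,1},\dots,x_{i,n}$ and moves
right. All later states are universal. For each $z\in Z$ in turn, it writes
either $z$ or $0$ and moves right. Then it writes~$\#$. The tape now lists the
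true variables of an assignment, whose restriction to $X$ is a code.

The machine evaluates $\varphi$ deterministically, with two states for each
literal occurrence. In the first it moves left to the end marker. In the
second it moves right until it meets either the variable of the literal
or~$\#$, which reveals the value of the literal. After a true literal it goes
to the next clause, and rejects if there is none. After a false literal it
goes to the next literal of the clause, and accepts if there is none. Thus it
accepts exactly when the assignment falsifies~$\varphi$.

The machine has polynomial size. If $\varphi$ has $s$ literal occurrences,
every computation has $\ell$ existential steps and at most
$t=|Z|+1+2s(\ell+|Z|+2)$ universal steps. So the machine accepts with these
costs if and only if~\eqref{eq:star} holds.
\end{proof}

\begin{theorem}
A problem is in \EkA{} if and only if an \EkA-machine decides it. One tape
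suffices.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ Take a \kstar{} verifier $V$. The machine computes $\ell,n,m$
in deterministic existential states. It guesses $\ell\lceil\log n\rceil$ bits
existentially, which select $a\in[n]^\ell$. It then guesses $b$ universally
and runs~$V$. All this can be done on one tape in fpt-time. Since
$n\le f(k)|I|^c$, the number of existential guesses is at most
$f(k)(1+\log f(k)+c)\log|I|$.

$(\Leftarrow)$ The machine is fixed, so a constant number $\gamma$ of bits
selects any transition. The list $\alpha$ therefore needs at most
$\gamma f(k)\log|I|$ bits. These fit into a tuple $a\in[n]^\ell$ with
$n=2^{\lceil\log|I|\rceil}$ and $\ell=\gamma f(k)$. Read $\beta$ from $b$,
simulate the machine on $(I,k)$, and output whether it accepts. This is a
\kstar{} verifier.
\end{proof}

\section{Answer Set Programming and Completeness}\label{sec:asp}

\subsection{From Clauses to Rules}

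Let $G$ be a program over a set $U$ of atoms. Let $\varphi$ be a CNF formula
over the disjoint union of $U$ and $Z$, in which the variables of $U$ occur
only positively. With a new atom $w$, we extend $G$ to a program
$P(G,\varphi)$. For each clause
\[
p_1\vee\dots\vee p_r\vee\neg q_1\vee\dots\vee\neg q_s\vee u_1\vee\dots\vee u_t
\qquad(p_i,q_i\in Z,\ u_i\in U)
\]
we add the rule
\[
p_1\vee\dots\vee p_r\leftarrow q_1,\dots,q_s,\naf u_1,\dots,\naf u_t,
\]
using $w$ as the head if $r=0$. We also add $w\leftarrow\naf w$, and
$z\leftarrow w$ for each $z\in Z$.

\begin{lemma}\label{lem:sat}
$P(G,\varphi)$ has an answer set if and only if $G$ has an answer set $A$ such
that $\varphi[A]$ is unsatisfiable.
\end{lemma}

\begin{proof}
Every answer set contains $Z\cup\{w\}$, because these atoms lie in
$\Comp(P(G,\varphi))$. So consider $M=A\cup Z\cup\{w\}$ with $A\subseteq U$.
The reduct for $M$ is $G^A\cup S$, where $S$ consists of the rules
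$z\leftarrow w$ and the clauses of $\varphi[A]$, with $w$ added to each clause
that has no positive literal. The parts $G^A$ and $S$ share no atoms. Hence
$M$ is an answer set if and only if $A$ is a minimal model of $G^A$ and
$Z\cup\{w\}$ is a minimal model of~$S$.

Among the subsets of $Z\cup\{w\}$, the only model of $S$ that contains $w$ is
$Z\cup\{w\}$ itself. The models without $w$ are exactly the satisfying
assignments of $\varphi[A]$. So $Z\cup\{w\}$ is minimal if and only if
$\varphi[A]$ is unsatisfiable.
\end{proof}

\subsection{Completeness for \EkA{}}

\begin{theorem}
\ASP{\#cont.rules} is \EkA-complete.
\end{theorem}

\begin{proof}
For membership, let $M$ be an answer set and $p\in M\setminus\Comp(P)$. By
minimality, $M\setminus\{p\}$ violates a rule of $P^M$. The head of this rule
meets $M$ exactly in $p$, so it comes from a contingent rule that
determines~$p$. Hence $|M\setminus\Comp(P)|\le k$.

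The verifier lets $a$ name a set $N$ of atoms, puts $M=\Comp(P)\cup N$, and
reads a set $M'$ of atoms from~$b$. It outputs 1 if and only if $M$ is a model
of $P^M$ and $M'$ is not a model of $P^M$ properly contained in~$M$.

For hardness, take $\varphi$ from Lemma~\ref{lem:cnf} and replace each literal
$\neg x_{i,j}$ by $\bigvee_{j'\ne j}x_{i,j'}$. This changes no
$\varphi[\code a]$. Let $U=X$, and let $G$ consist of the $\ell$ rules
$x_{i,1}\vee\dots\vee x_{i,n}\leftarrow{}$. The answer sets of $G$ are the
codes. By Lemma~\ref{lem:sat}, $P(G,\varphi)$ has an answer set if and only
if~\eqref{eq:star} holds. All rules outside $G$ have their heads in
$Z\cup\{w\}$, so at most $\ell$ rules are contingent.
\end{proof}

\subsection{Completeness for \EAkWP{}}

\begin{theorem}
\ASP{\#disj.rules} and \ASP{\#non-dual-normal.rules} are \EAkWP-complete.
\end{theorem}

The next two propositions give the upper and the lower bound.

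\begin{proposition}\label{prop:mem}
Both problems are in \EAkWP.
\end{proposition}

\begin{proof}
We give a \stark{} verifier. It reads a set $M$ of atoms from $b$, and outputs
0 if $M$ is not a model of~$P^M$. Otherwise it forms the CNF formula $\chi_M$
that consists of the non-constraint rules of $P^M$, the clauses $\neg p$ for
atoms $p\notin M$, and the clause $\bigvee_{p\in M}\neg p$. Every subset of
$M$ satisfies the constraints of $P^M$, since $M$ does. So the models of
$\chi_M$ are the models of $P^M$ properly contained in~$M$, and $M$ is an
answer set if and only if $\chi_M$ is unsatisfiable.

In the first problem, all but at most $k$ clauses of $\chi_M$ are Horn. In the
second, all but at most $k+1$ are dual-Horn. Let $a$ select one literal from
each exceptional clause, and replace the clause by that literal. The resulting
formula $\chi_{M,a}$ is Horn or dual-Horn, respectively. The verifier outputs
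1 if and only if it is unsatisfiable. This is correct because $\chi_M$ is
equivalent to the disjunction of all $\chi_{M,a}$.
\end{proof}

\begin{proposition}
Both problems are \EAkWP-hard.
\end{proposition}

\begin{proof}
Let $Q\in\EAkWP$. Proposition~\ref{prop:stark} and Lemma~\ref{lem:circuit}
give a circuit $C$ such that $(I,k)\in Q$ if and only if
$\exists b\,\forall a\ C(\code a,b)=1$.

For each node $g$ of $C$, take two variables $g^0$ and $g^1$. Let $U$ contain
those that belong to the inputs in $Y$, and let $Z$ contain the rest. Let $G$
consist of the rules $y^0\leftarrow\naf y^1$ and $y^1\leftarrow\naf y^0$ for
$y\in Y$. Its answer sets are the sets $A_b=\{y_1^{b_1},\dots,y_m^{b_m}\}$ for
$b\in\{0,1\}^m$. Let $\varphi$ have the clauses
\begin{align}
&x_{i,1}^1\vee\dots\vee x_{i,n}^1&&\text{for }i\in[\ell],\label{c1}\\
&\neg x_{i,j}^1\vee x_{i,j'}^0&&\text{for }i\in[\ell]\text{ and }j\ne j',\label{c2}\\
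&\neg g^{\sigma}\vee\neg h^{\tau}\vee v^{1-\sigma\tau}
&&\text{for each gate $v$ with inputs $g,h$, and }\sigma,\tau\in\{0,1\},\label{c3}\\
&\neg o^1.\label{c4}
\end{align}
Replace each literal $\neg y^\sigma$ with $y\in Y$ by $y^{1-\sigma}$. This
changes no $\varphi[A_b]$ and makes all occurrences of $U$ positive. We claim
that $\varphi[A_b]$ is satisfiable if and only if $C(\code a,b)=0$ for
some~$a$.

$(\Leftarrow)$ Make $g^\sigma$ true exactly when node $g$ has value $\sigma$
on input $(\code a,b)$. This satisfies every clause.

$(\Rightarrow)$ Given a satisfying assignment, use~\eqref{c1} to choose $a$
with every $x_{i,a_i}^1$ true. Then $g^\sigma$ is true whenever node $g$ has
value $\sigma$ on input $(\code a,b)$. For inputs this follows
from~\eqref{c2} and the definition of $A_b$. For gates it follows by induction
from~\eqref{c3}. By~\eqref{c4}, the output has value~0.

By the claim and Lemma~\ref{lem:sat}, $P(G,\varphi)$ has an answer set if and
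only if $(I,k)\in Q$. Only the $\ell$ clauses~\eqref{c1} have more than one
positive literal over $Z$, so the program has $\ell$ disjunctive rules. This
proves hardness of the first problem.

Now reverse the sign of every literal over $Z$ in $\varphi$. This preserves
the satisfiability of each $\varphi[A_b]$. Afterwards only the
clauses~\eqref{c1} have more than one negative literal, so the new program has
$\ell$ rules that are not dual-normal. This proves hardness of the second
problem, and completes the proof of the Main Theorem.
\end{proof}

\subsection{The Remaining Parameters}

The classification in~\cite{HS13} has two further entries proved there. We
recover them by essentially the original arguments. With a constant parameter,
unsatisfiability is complete for para-co-NP, and truth of
$\exists Y\,\forall Z\,\neg\varphi$ for CNF formulas $\varphi$ is complete for
para-$\Sigma_2^{\mathrm P}$~\cite{FG03,Stock76}.

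\begin{proposition}
\textsc{ASP-consistency} is para-co-NP-complete when parameterized by the
number of contingent atoms. It is para-$\Sigma_2^{\mathrm P}$-complete when
parameterized by the maximum number of occurrences of an atom.
\end{proposition}

\begin{proof}
The program $P(\emptyset,\varphi)$ has no contingent atoms, and it has an
answer set if and only if $\varphi$ is unsatisfiable. Conversely, with $k$
contingent atoms, at most $2^k$ sets $M\supseteq\Comp(P)$ of atoms are models
of~$P^M$. One of them is an answer set if and only if the conjunction of
variable-disjoint copies of their formulas $\chi_M$ is unsatisfiable.

For the second claim, membership holds because the problem is in
$\Sigma_2^{\mathrm P}$. For hardness, take $G$ from the previous proof, and
replace $y$ by $y^1$ and $\neg y$ by $y^0$ in $\varphi$. Then $P(G,\varphi)$
has an answer set if and only if $\exists Y\,\forall Z\,\neg\varphi$ is true.
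Give every occurrence of an atom $p$ its own copy $p_i$, and link the copies
in a cycle by rules $p_{i+1}\leftarrow p_i$. The copies agree in every model
of every reduct, so answer sets correspond. Each atom now occurs at most three
times.
\end{proof}

\section{Conclusion}\label{sec:concl}

The characterizations of \EkA{} and the classification of answer set
programming follow from one circuit construction and one translation of
clauses into rules. The circuit has unbounded depth. This does no harm in the
\kstar{} hierarchy, where the unrestricted universal block absorbs the gate
values, or at the top of the \stark{} hierarchy. It does limit the method on
the lower levels of the \stark{} hierarchy. We have not reproved the
normalization theorem of~\cite{HS13} for the first of these levels, nor the
conditional separations and the compendium of that paper.

\end{document}
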